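\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bv}{\bm{v}}
\newcommand{\vl}{\bm{v}_{\mathrm{l}}}
\newcommand{\olpi}{\overline{\pi}}
\newcommand{\olrho}{\overline{\rho}}
\newcommand{\hN}{\widehat{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
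\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Kernels and Classification of Positive Energy Representations\\ of Groups of Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G=J_0^\infty(V;K)$ be the group of $\infty$-jets at the origin of maps from a vector space $V$ to a compact simple Lie group $K$, and let a Lie group $P$ act on $G$. We show that a projective unitary representation of generalized positive energy at a generator $D$ annihilates $D\xi$ for every $\xi$ with vanishing $1$-jet. No non-resonance condition is needed. For arbitrary $P$ we find all cocycles that occur. For $P=\R$ we compute the common kernel of these representations exactly, and we classify the irreducible representations of positive energy. As consequences, smooth KMS states always factor through $1$-jets, and an untwisted time evolution is forced to be trivial precisely when its vector field is gradient-like.
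\end{abstract}

\section{Introduction}

The subject of this paper is the Fr\'echet--Lie group $G:=J_0^\infty(V;K)$, where $V$ is a finite-dimensional real vector space and $K$ is a $1$-connected compact simple Lie group. Its Lie algebra is $\g=R\otimes\fk$, with $R:=\R\llbracket V^*\rrbracket$. Let a $1$-connected finite-dimensional Lie group $P$ act smoothly on $G$. An element $p$ of its Lie algebra $\p$ acts on $\g$ by a derivation
\[ D(p)=-\mathcal{L}_{\bv(p)}+\ad_{\sigma(p)}, \]
where $\bv(p)$ is a formal vector field vanishing at $0$ and $\sigma(p)\in\g$. We write $\vl(p)\in\mathfrak{gl}(V)$ for the linearization of $\bv(p)$, and $\sigma_0(p)\in\fk$ for the constant term of $\sigma(p)$.

A projective unitary representation of $G\rtimes P$ is of \emph{positive energy} (p.e.) at $p$ if the Hamiltonian of $p$ is bounded below. It is of \emph{generalized positive energy} (g.p.e.) at $p$ if, for a dense subspace of vectors, the expected energy stays bounded below along the orbit of each vector. The second notion is due to Niestijl \cite{Ni}, and it also covers the representations obtained from smooth KMS states.

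Groups of jets enter through the localization theorem of Janssens and Neeb \cite{JN}. For an action without fixed points, that theorem reduces the p.e.\ representations of a gauge group to those of one-dimensional submanifolds. Representations supported at a fixed point are instead representations of $G$. The strongest general results on these that we know are the following. (Numbers in \cite{Ni} refer to the arXiv version.)

\begin{theorem}[{\cite[Thms.\ 8.1, 8.3]{Ni}}]\label{thm:old}
Let $V_{\mathrm c}\subseteq V$ be the center subspace of $\vl(p)$, that is, the sum of its real generalized eigenspaces for eigenvalues in $i\R$.
\begin{enumerate}
\item Suppose that $\Spec(\ad_{\sigma_0(p)})$ and $\Spec(\vl(p))$ are disjoint. Then representations of p.e.\ at $p$ factor through $2$-jets, and they kill the image of $D(p)$ on the jets of degree two.
\item Suppose that $\Spec(\ad_{\sigma_0(p)})$ is disjoint from the additive semigroup generated by $\Spec(\vl(p))$. Then representations of g.p.e.\ at $p$ kill $RV_{\mathrm c}^\perp\otimes\fk$.
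\end{enumerate}
\end{theorem}

Since $0\in\Spec(\ad_{\sigma_0(p)})$, the first hypothesis forces $\vl(p)$ to be invertible and the second forces $V_{\mathrm c}=0$. The second conclusion is also known if $\bv(p)$ is in normal form and $\sigma(p)$ has values in a maximal Abelian subalgebra \cite[Thm.\ 8.4]{Ni}. For the Poincar\'e group acting at conformal infinity, factorization through $1$-jets or $2$-jets is announced in \cite[Sec.\ 1.1]{JN}. We remove all hypotheses from Theorem~\ref{thm:old} and replace its conclusions by optimal ones.

The proof of Theorem~\ref{thm:old}(1) rests on the theory of invariant cones \cite{Ne}; see \cite{NO} for the cones generated by a single element. We do not use that theory. We start from the Cauchy--Schwarz estimate of \cite[Sec.\ 3.4]{JN} and \cite[Lem.\ 4.3]{Ni}, and add two ingredients. Averaging over $K$ shows that $\sigma(p)$ is dominated by the untwisted Hamiltonian, which removes the resonances. Filtering $\g$ by growth relative to the energy then shows that the energy is a quadratic function. The Hamiltonian is recovered from this function by a version of the classical Sugawara formula.

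\subsubsection*{Structure of the paper}

Part~\ref{part:general} does not involve jets. It recalls the energy conditions in Section~\ref{sec:energy} and treats quadratic Hamiltonians on nilpotent Lie groups in Section~\ref{sec:nil}. Part~\ref{part:jets} concerns $G$. After fixing notation, we determine in Section~\ref{sec:orbits} the coadjoint orbits on which the energy is bounded below. We pass to representations in Section~\ref{sec:reps}, and Section~\ref{sec:cons} contains explicit criteria and examples.

\subsubsection*{Overview of main results}

Fix $p\in\p$ and drop it from the notation, so that $D=\delta+\ad_\sigma$ with $\delta:=-\mathcal{L}_{\bv}$. Let $I$ be the maximal ideal of $R$ and put $\n:=I\otimes\fk$. Let $A$ and $S$ be the ideals of $R$ generated by the components of $\bv$ and of $\sigma$, respectively.

\begin{main}\label{thm:A}
Let $\olpi$ be a continuous projective unitary representation of $\g\rtimes\p$ which is of g.p.e.\ at $p$. Then $\ker\olpi$ contains $D(I^2\otimes\fk)$ and $I^2(A+S)\otimes\fk$. In particular, $\olpi|_\g$ factors through $1$-jets if $\sigma_0\neq0$, and through $2$-jets if $\vl$ is invertible.
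\end{main}

The exact kernel depends on the cocycle. Let $\langle\cdot,\cdot\rangle$ be minus the Killing form of $\fk$. Let $\cZ$ be the space of skew forms $b(f,g)=\lambda(f\,dg)$ on $R$, where $\lambda$ is a continuous functional on $\Omega^1:=R\otimes V^*$ that vanishes on $dR$. By \cite[Thm.\ 16]{Mai} (cf.\ \cite[Prop.\ 8.9]{Ni}), each continuous second cohomology class of $\g$ has a unique representative
\[ \omega_b(fX,gY)=b(f,g)\langle X,Y\rangle,\qquad b\in\cZ. \]
We call $b$ the \emph{cocycle} of a projective representation if $\omega_b$ represents the class of its restriction to $\g$. For $\xi\in\n$, set
\[ Q_b(\xi):=\omega_b(D\xi,\xi),\qquad E_b(\xi):=\omega_b(\sigma,\xi)+\tfrac12Q_b(\xi). \]

\begin{definition}\label{def:adm}
A form $b\in\cZ$ is \emph{$D$-admissible} if it is $\delta$-invariant, if
\begin{equation}\label{eq:V}
b(IA+I^2S,\,R)=0,\qquad b(S,I^2)=0,
\end{equation}
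and if $E_b$ is bounded below on $\n$. In that case, let $\m_b:=\{\xi\in\n: Q_b(\xi)=0\}$, and let $\fj_b=J_b\otimes\fk$ be the ideal of $\g$ generated by $D\m_b$.
\end{definition}

The first two conditions are linear in $b$. They make $E_b$ a polynomial of degree at most two on the finite-dimensional space $\n/(I^2\otimes\fk)=V^*\otimes\fk$.

\begin{main}\label{thm:B}
For any subset $\fC\subseteq\p$ and any $b\in\cZ$, the following are equivalent.
\begin{enumerate}
\item $b$ is the cocycle of a continuous projective unitary representation $\olpi$ of $\g\rtimes\p$ of g.p.e.\ at $\fC$.
\item $b$ is the cocycle of a smooth projective unitary representation of $G\rtimes P$ of p.e.\ at $\fC$.
\item $b$ is invariant under all $\mathcal L_{\bv(p)}$, $p\in\p$, and is $D(p)$-admissible for every $p\in\fC$.
\end{enumerate}
For every $p\in\fC$, the corresponding ideal $\fj_b$ lies in the kernel of each $\olpi$ as in (1).
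\end{main}

In the next three theorems $P=\R$ and $p=1$. The first shows that no statement about the kernel which depends only on $D$ and $b$ can improve on Theorem~\ref{thm:B}.

\begin{main}\label{thm:C}
For each $D$-admissible $b$, there is a smooth p.e.\ representation of $G\rtimes\R$ with cocycle $b$ whose kernel in $\g$ is exactly $\fj_b$. Among the ideals $\fj_b$ there is a smallest one, $\fj_D=J_D\otimes\fk$. It is the common kernel in $\g$ of all g.p.e.\ representations, and also of all p.e.\ representations.
\end{main}

Corollary~\ref{cor:spectral} computes $J_D$ from spectral data when $\sigma_0\ne0$ or $\vl$ is invertible. It also gives necessary and sufficient conditions for factorization through $K$ and through finite jets.

By the theories of Kirillov and Mackey, the irreducible smooth projective unitary representations of $G$ are labelled $\olrho_{b,\nu,\tau}$. Here $b$ is the cocycle, $\nu$ is a continuous functional on $\n$, and $\tau$ is an irreducible projective representation of a closed subgroup of $K$; see Section~\ref{sec:class}.

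\begin{main}\label{thm:D}
The representation $\olrho_{b,\nu,\tau}$ extends to a p.e.\ representation of $G\rtimes\R$ if and only if $b$ is $D$-admissible, $\nu$ vanishes on $\fj_b$, and
\begin{equation}\label{eq:crit}
\inf_{k\in K,\ \xi\in V^*\otimes\fk}\Big(E_b(\xi)+\nu\big(\Ad_k\big(D\xi+\tfrac12[D\xi,\xi]\big)\big)\Big)>-\infty .
\end{equation}
The extension is unique, and every irreducible smooth projective p.e.\ representation of $G\rtimes\R$ is obtained in this way.
\end{main}

Call $\bv$ \emph{gradient-like} if $T(\bv,\cdot)=dF$ for some $F\in R$ and some $T\in R\otimes V^*\otimes V^*$ with $T(0)(x,x)>0$ for all $x\neq0$. The tensor $T$ need not be symmetric. This is the formal version of a notion introduced by Cieliebak \cite{Ci} for Weinstein manifolds.

\begin{main}\label{thm:E}
Let $\sigma=0$. Then all p.e.\ representations (equivalently, all g.p.e.\ representations) vanish on $D\g$ if and only if $\bv$ is gradient-like.
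\end{main}

\begin{remark}
For $\dim P>1$, Theorem~\ref{thm:B} determines the cocycles but in general gives only a lower bound for the common kernel. We show in Section~\ref{sec:higher} that this bound is attained as soon as $\sigma_0$ does not vanish on $\fC$, but we do not compute the common kernel for every pair $(P,\fC)$.
\end{remark}

\part{Energy Conditions and Quadratic Hamiltonians}\label{part:general}

\section{Projective Representations and Energy Conditions}\label{sec:energy}

Our conventions are those of \cite[Secs.\ 2--4]{Ni}. Let $L$ be a $1$-connected regular Lie group with Lie algebra $\fl$. A continuous projective unitary representation $\olpi$ of $\fl$ on a pre-Hilbert space $\cD$ lifts to a continuous unitary representation $\pi$ of a central extension of $\fl$ by $\R\bc$, with $\pi(\bc)=i$. We write
\[ H(x):=-i\pi(x),\qquad \mu_\psi(x):=\langle\psi,H(x)\psi\rangle . \]
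For a smooth representation of a group, this notation refers to the derived representation on smooth vectors.

\begin{definition}
Let $x$ be a lift of $p\in\fl$. Then $\olpi$ is of \emph{g.p.e.}\ at $p$ if there is a dense subspace $\cD_0\subseteq\cD$ such that $\inf_{g\in L}\mu_\psi(\Ad_gx)>-\infty$ for all $\psi\in\cD_0$. A smooth projective unitary representation of $L$ is of \emph{p.e.}\ at $p$ if $H(x)$ is bounded below.
\end{definition}

The derived representation of a p.e.\ representation is of g.p.e. By polarization and skew-symmetry, $\pi(y)=0$ as soon as $\mu_\psi(y)=0$ for all $\psi$ in a dense subspace. We also use the following standard consequence of the Borchers--Arveson theorem; see \cite[Thm.\ 3.2.46]{BR} and \cite[Sec.\ 3.3]{JN}.

\begin{lemma}\label{lem:BA}
An irreducible continuous unitary representation of a semidirect product $L\rtimes\R$ in which the generator of $\R$ is bounded below remains irreducible on $L$.
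\end{lemma}

\section{Positive Derivations of Nilpotent Lie Algebras}\label{sec:nil}

Let $U$ be a $1$-connected finite-dimensional nilpotent Lie group with Lie algebra $\fu$, and let $\bc\in\fu$ be central. We view elements of $\fu$ as functions on $\fu^*$. Let $\cO\subseteq\fu^*$ be a coadjoint orbit on which $\bc=1$, and let $\pi$ be the irreducible representation that Kirillov's correspondence attaches to $\cO$. We use the following facts; see \cite{CG} for the first three and \cite{Mac} for the last.
\begin{enumerate}
\item[(K1)] Coadjoint orbits are closed, $U$ is of type I, and the correspondence is a bijection onto the unitary dual which is equivariant under automorphisms.
\item[(K2)] The kernel of $\pi$ in $\fu$ is the annihilator $\cO^\perp$.
\item[(K3)] If $F$ is an invariant polynomial on $\fu^*$, then the symmetrization of $F$, evaluated on the operators $H(\xi)$, is the scalar $F(\cO)$.
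\item[(K4)] If a Lie group $L_0$ acts on $U$ and preserves $\cO$, then $\pi$ extends to a continuous unitary representation of $U\rtimes\widehat L_0$, for some central extension $\widehat L_0$ of $L_0$ by the circle.
\end{enumerate}

\begin{definition}
A derivation $\Delta$ of $\fu$ is \emph{quadratic} on $\cO$ if each function $[\Delta\xi,\eta]$ is constant on $\cO$ and its value $Q(\xi,\eta)$ is symmetric in $\xi$ and $\eta$. It is \emph{positive} on $\cO$ if moreover $Q$ is positive semidefinite and $\Delta\xi\in\cO^\perp$ whenever $Q(\xi,\xi)=0$.
\end{definition}

For positive $\Delta$, choose $e_1,\dots,e_r\in\fu$ which form a $Q$-orthonormal basis modulo the null space of $Q$, and put
\[ y_i:=\Delta e_i,\qquad h_\Delta:=\tfrac12\sum_iy_i^2,\qquad H_\Delta:=\tfrac12\sum_iH(y_i)^2 . \]
Thus $h_\Delta$ is a polynomial function and $H_\Delta$ is an operator. Modulo the ideal $\cO^\perp$ we have
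\begin{equation}\label{eq:sug}
[y_i,\eta]\equiv Q(e_i,\eta)\bc,\qquad \Delta\eta\equiv\sum_iQ(e_i,\eta)y_i\qquad(\eta\in\fu).
\end{equation}

\begin{proposition}\label{prop:sug}
Let $U$ be a closed normal subgroup of a finite-dimensional Lie group $L$. Suppose that $x\in\fl$ induces a derivation $\Delta$ of $\fu$ which is quadratic on $\cO$.
\begin{enumerate}
\item Let $\widetilde\cO\subseteq\fl^*$ be a $U$-orbit that restricts to $\cO$. Then $x$ is bounded below on $\widetilde\cO$ if and only if $\Delta$ is positive. In that case $x-h_\Delta$ is constant on $\widetilde\cO$.
\item Suppose that $\pi$ extends to $L$. Then $H(x)$ is bounded below if and only if $\Delta$ is positive. In that case $H(x)-H_\Delta$ is a scalar.
\end{enumerate}
\end{proposition}
\begin{proof}
If $m\in\fl^*$ vanishes on $\cO^\perp$ and $m(\bc)=1$, then
\begin{equation}\label{eq:quad}
m(e^{-\ad_\xi}x)=m(x)+m(\Delta\xi)+\tfrac12Q(\xi,\xi)\qquad(\xi\in\fu).
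\end{equation}
If this is bounded below in $\xi$, then $Q\ge0$ and $m(\Delta\xi)=0$ for all null vectors $\xi$. Apply this to all $m\in\widetilde\cO$, respectively to all $m=\mu_\psi$ with $\psi$ a smooth unit vector. In view of (K2), this proves both ``only if'' statements.

Now let $\Delta$ be positive. By \eqref{eq:sug}, $m(e^{-\ad_\xi}y_i)=m(y_i)+Q(e_i,\xi)$. Together with \eqref{eq:sug} and \eqref{eq:quad}, this shows that $x-h_\Delta$ is constant on $\widetilde\cO$. Likewise, on smooth vectors,
\[ [H_\Delta,H(\eta)]=-i\sum_iQ(e_i,\eta)H(y_i)=-iH(\Delta\eta)=[H(x),H(\eta)] . \]
So the symmetric operator $H(x)-H_\Delta$ commutes with $\pi(U)$, and so does its closure. By Schur's lemma it is a scalar.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\Delta$ be positive on $\cO$, with spectral radius $\|\Delta\|_{\mathrm{sp}}$.
\begin{enumerate}
\item $\pi$ extends to a unitary representation of $U\rtimes_\Delta\R$.
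\item $\min_\cO h_\Delta=0$ and $0\le\inf H_\Delta\le\|\Delta\|_{\mathrm{sp}}\dim\fu$.
\item Let $\zeta\in\fu$ be such that $\Delta':=\Delta+\ad_\zeta$ is also positive. Then $h_\Delta+\zeta-h_{\Delta'}$ is constant on $\cO$, and $H_\Delta+H(\zeta)-H_{\Delta'}$ equals the same constant.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $m\in\cO$, equation \eqref{eq:sug} gives $m(\Delta\eta)=m([\sum_im(y_i)y_i,\eta])$. So the vector field $m\mapsto m\circ\Delta$ is tangent to the closed submanifold $\cO$, and $e^{t\Delta}$ preserves $\cO$. Now apply (K4), noting that central extensions of $\R$ split.

(2) The action of $U$ translates $(y_1,\dots,y_r)$ by arbitrary vectors, which proves the first claim. The form $Q(\xi,\Delta\eta)$ is the value of $[\Delta\xi,\Delta\eta]$ on $\cO$, so it is skew. Hence $\Delta$ induces a skew operator on $\fu$ modulo the null space of $Q$. Let $\pm i\theta_j$ be its non-zero eigenvalues, and choose the $e_i$ so that it is in block normal form. By \eqref{eq:sug}, the $H(y_i)$ then consist of mutually commuting canonical pairs, with commutators $\pm i\theta_j$, and of further operators that commute with all $H(y_i)$. The joint spectrum of the latter is translation invariant, so it contains $0$. By the Stone--von Neumann theorem, $\inf H_\Delta=\frac12\sum_j\theta_j$. (The infimum is the same on every dense $U$-invariant space of smooth vectors, by \cite[Thm.\ 1.3]{Po}.)

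(3) Pass to $\fu/\cO^\perp$. There, \eqref{eq:sug} gives the Poisson bracket $\{h_\Delta,\eta\}=\bc\,\Delta\eta$, and similarly for $\Delta'$. Hence $h_\Delta+\bc\,\zeta-h_{\Delta'}$ is an invariant polynomial, and (K3) applies.
\end{proof}

\part{Representations of Jet Lie Groups and Algebras}\label{part:jets}

\section{Notation}

We keep the notation of the introduction. We have $G=N\rtimes K$ with $N=\exp\n$ \cite[Lem.\ 6.3]{Ni}. The elements $p-\sigma(p)$, $p\in\p$, act on $\g$ by $-\mathcal L_{\bv(p)}$. As $\g$ has trivial center, they form a subalgebra of $\g\rtimes\p$ that is isomorphic to $\p$ and commutes with $\fk$. So $G\rtimes P\cong N\rtimes(K\times P)$, where the last factor acts through $\bv$ alone.

For $b\in\cZ$, write $\rad b:=\{f: b(f,R)=0\}$. It contains $1$, and it contains $I^n$ for large $n$. If $b$ is $\delta$-invariant, then $q(f,g):=b(\delta f,g)$ is symmetric and $\delta$-invariant. Since $\langle[Y,X],X\rangle=0$, we have
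\begin{equation}\label{eq:Qq}
Q_b(fX)=q(f,f)\langle X,X\rangle\qquad(f\in I,\ X\in\fk).
\end{equation}
For such $b$, define the Lie algebra $\fe:=\R\bc\oplus\g\oplus\R\bd_0$, with $\bc$ central and
\[ [\xi,\eta]:=[\xi,\eta]_\g+\omega_b(\xi,\eta)\bc,\qquad[\bd_0,\xi]:=\delta\xi\qquad(\xi,\eta\in\g). \]
From now on, brackets are taken in $\fe$. Put $\bd:=\bd_0+\sigma$, so that $[\bd,\xi]=D\xi+\omega_b(\sigma,\xi)\bc$. The group $G$ acts on $\fe$. Its subgroup $K$ fixes $\bc$ and $\bd_0$, preserves $\g$, and satisfies $\int_K\Ad_k\xi\,dk=0$ for $\xi\in\g$. Every continuous functional on $\fe$ factors through one of the finite-dimensional Lie algebras $\fe/(I^n\otimes\fk)$, and we compute in such a quotient without further mention. Recall also that all ideals of $R$ are closed.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The ideals of $\g$ are the spaces $J\otimes\fk$, with $J$ an ideal of $R$. An ideal of $\R\bc\oplus\g$ that does not contain $\bc$ is of this form, with $J\subseteq\rad b$.
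\item For a subspace $M\subseteq R$, the ideal of $\g$ generated by $D(M\otimes\fk)$ is $(R\,\delta M+SM)\otimes\fk$.
\item The ideal $J_0:=R\,\delta(I^2)+I^2S$ satisfies $I^2(A+S)\subseteq J_0\subseteq IA+I^2S$.
\item Consider a continuous central extension of $\g\rtimes\p$ whose cocycle on $\g$ is $\omega_b$. For every $p\in\p$, the form $b$ is $\delta$-invariant, and there is a homomorphism from $\fe$ to the extension which is the identity on $\R\bc\oplus\g$ and sends $\bd$ to a lift of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $\fk$-module $\fk$ is absolutely irreducible. So a $\fk$-invariant subspace of $\R\bc\oplus\g$ not containing $\bc$ has the form $J\otimes\fk$. The remaining claims follow from $[\fk,\fk]=\fk$ and $[fX,gX]=b(f,g)\langle X,X\rangle\bc$.

(2) Suppose that $D(fX)=(\delta f)X+f[\sigma,X]_\g$ lies in $J\otimes\fk$ for all $X$. Pairing with $X$ gives $\delta f\in J$. As $\fk$ has trivial center, $fS\subseteq J$ follows. The converse is clear.

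(3) Use the Leibniz rule and the identity $2fg\,\delta u=f\delta(gu)+g\delta(fu)-u\delta(fg)$.

(4) A lift $\bd_0$ of $p-\sigma(p)$ satisfies $[\bd_0,\xi]=\delta\xi+\ell(\xi)\bc$ for some functional $\ell$. Since $\fk$ is perfect, $\bd_0$ commutes with $\fk$. Hence $\ell$ vanishes on $[\fk,\g]=\g$. The Jacobi identity now shows that $b$ is $\delta$-invariant.
\end{proof}

\section{Coadjoint Orbits with Energy Bounded Below}\label{sec:orbits}

Throughout this section, $b\in\cZ$ is $\delta$-invariant. Extend a continuous functional $\nu$ on $\g$ to $\widetilde\nu$ on $\fe$ by $\widetilde\nu(\bc)=1$ and $\widetilde\nu(\bd_0)=0$. Put $\cO_{b,\nu}:=\{\widetilde\nu\circ\Ad_g:g\in G\}$.

\begin{definition}
The pair $(b,\nu)$ is \emph{stable} if the function $\bd$ is bounded below on $\cO_{b,\nu}$.
\end{definition}

\subsection{The Growth Filtration}

The following proposition is the core of the paper.

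\begin{proposition}\label{prop:key}
If $(b,\nu)$ is stable, then $b$ satisfies \eqref{eq:V} and $\cO_{b,\nu}$ annihilates $J_0\otimes\fk$.
\end{proposition}
\begin{proof}
Write $\cO:=\cO_{b,\nu}$ and regard elements of $\fe$ as functions on $\cO$. By Lemma~\ref{lem:basic}(1), the elements of $\R\bc\oplus\g$ that vanish on $\cO$ form an ideal $J\otimes\fk$ with $J\subseteq\rad b$.

\emph{Step 1: the twist is dominated by $\bd_0$.} Suppose that $\bd\ge-C$, and put $h:=\bd_0+C+1$. Then $h+\Ad_k\sigma\geq1$ for all $k\in K$, and averaging gives $h\ge1$. The orbit $\Ad_K\sigma$ spans a finite-dimensional space and has barycenter $0$. So $0$ lies in the relative interior of its convex hull, and this hull contains $-\varepsilon\sigma$ for some $\varepsilon>0$. It follows that
\begin{equation}\label{eq:step1}
-h\le\sigma\le\varepsilon^{-1}h .
\end{equation}

\emph{Step 2: Cauchy--Schwarz.} Let $f\in R$, let $X\in\fk$ be a unit vector, and let $m\in\cO$. Put $m_t:=m\circ e^{-t\ad_{fX}}\in\cO$. Since $[[\bd_0,fX],fX]=q(f,f)\bc$, we have
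\[ h(m_t)=h(m)+t\,m((\delta f)X)+\tfrac12t^2q(f,f) . \]
This is positive for all $t$. Hence $q(f,f)\ge0$, and
\begin{equation}\label{eq:step2}
m((\delta f)X)^2\le2q(f,f)h(m),\qquad \sqrt{h(m_t)}\le\sqrt{h(m)}+|t|\sqrt{q(f,f)/2}.
\end{equation}

\emph{Step 3: the filtration.} For $s\ge0$, consider the space of all $\xi\in\g$ for which $|\xi|/h^s$ is bounded on $\cO$. It contains $I^n\otimes\fk$ for large $n$. By the second inequality in \eqref{eq:step2}, and because $h\geq1$, its sum with $\R\bc$ is invariant under every $e^{t\ad_{fX}}$. It is therefore an ideal $B_s\otimes\fk$ of $\g$. By \eqref{eq:step1} and the first inequality in \eqref{eq:step2},
\[ S\subseteq B_1,\qquad A\subseteq B_{1/2}. \]

\emph{Step 4: brackets with $\n$ lower the growth.} Let $f\in I$, $a\in B_s$ and $Y\in\fk$. As $\ad_{fX}$ is nilpotent modulo $I^n\otimes\fk$, the function $\varphi(t):=m_t(aY)$ is a polynomial whose degree is bounded independently of $m$. Moreover,
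\[ \varphi'(0)=m\big(af[Y,X]\big)+b(a,f)\langle Y,X\rangle . \]
By \eqref{eq:step2}, $|\varphi(t)|\le C'h(m)^s$ for $|t|\le\sqrt{h(m)}$, with $C'$ independent of $m$. Rescale this interval to $[-1,1]$ and use that all norms on polynomials of bounded degree are equivalent. This gives $|\varphi'(0)|\le C''h(m)^{s-1/2}$. For $s=1/2$ we conclude that
\[ IA\subseteq IB_{1/2}\subseteq B_0 . \]
If $s=0$, or if $q(f,f)=0$, then $\varphi$ is bounded on all of $\R$. So $\varphi'(0)=0$ for all $m$, $X$ and $Y$. Taking first $Y=X$ and then arbitrary $Y$, we obtain
\begin{equation}\label{eq:step4}
b(a,f)=0\ \text{ and }\ af\in J\qquad\text{if $a\in B_0$, or if $a\in B_1$ and $q(f,f)=0$.}
\end{equation}

\emph{Step 5: conclusion.} As $IA\subseteq B_0$, equation \eqref{eq:step4} gives $b(IA,R)=0$. Let $f\in I^2$. Then $\delta f\in IA$, so $q(f,f)=b(\delta f,f)=0$. Now \eqref{eq:step2} gives $\delta f\in J$, and \eqref{eq:step4} gives $fS\subseteq J$ and $b(S,f)=0$. Thus $J_0\subseteq J\subseteq\rad b$, and \eqref{eq:V} holds.
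\end{proof}

\subsection{Stable Pairs and Admissible Cocycles}

\begin{lemma}\label{lem:quadratic}
Assume \eqref{eq:V}. Then $J_0\otimes\fk$ is an ideal of $\fe$. Let $x\in\bd_0+S\otimes\fk$, and let $m$ be a continuous functional on $\fe$ with $m(\bc)=1$ that vanishes on $J_0\otimes\fk$. Then $\ad_x$ is quadratic on the $N$-orbit of $m|_{\R\bc\oplus\n}$, and
\begin{equation}\label{eq:expand}
m(e^{-\ad_\xi}x)=m(x)+m([x,\xi])+\tfrac12m([[x,\xi],\xi])\qquad(\xi\in\n).
\end{equation}
The right-hand side depends only on $\xi$ modulo $I^2\otimes\fk$.
\end{lemma}
\begin{proof}
We have $J_0\subseteq\rad b$ and $\delta J_0\subseteq\delta(I^2)\subseteq J_0$, which proves the first claim. By \eqref{eq:V}, $[x,I^2\otimes\fk]\subseteq J_0\otimes\fk$. For $\xi,\eta\in\n$, it follows that
\[ [[x,\xi],\eta]-[[x,\eta],\xi]=[x,[\xi,\eta]]\in J_0\otimes\fk . \]
Furthermore $[[x,\xi],\eta]\in(IA+I^2S)\otimes\fk+\R\bc$. By \eqref{eq:V} and Lemma~\ref{lem:basic}(3), this space commutes with $\n$ modulo $J_0\otimes\fk$. All claims follow.
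\end{proof}

The lemma applies to $\bd_0$ and to every $\Ad_k\bd$. For $m=\widetilde0$ and $x=\bd$, the expression \eqref{eq:expand} is $E_b(\xi)$.

\begin{proposition}\label{prop:stable}\leavevmode
\begin{enumerate}
\item If $(b,\nu)$ is stable, then $b$ is $D$-admissible and $\cO_{b,\nu}$ annihilates $\fj_b$.
\item If $b$ is $D$-admissible, then $(b,0)$ is stable. Moreover $J_0\subseteq J_b\subseteq I\cap\rad b$, and $\fj_b$ is an ideal of $\fe$ that contains $[\bd,\m_b]$. If $\sigma_0\ne0$, then $I^2\subseteq J_b=I\cap\rad b$.
\item Let $b$ be $D$-admissible and $\nu(\fj_b)=0$. Then $(b,\varepsilon\nu)$ is stable for all small $\varepsilon$, and for all $\varepsilon$ if $\sigma_0\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Proposition~\ref{prop:key} gives \eqref{eq:V} and allows us to use \eqref{eq:expand} for every $m\in\cO_{b,\nu}$. The $K$-average of $m$ agrees with $\widetilde0$ on $\R\bc\oplus\g$. Hence
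\[ E_b(\xi)+m(\bd_0)=\int_Km(\Ad_ke^{-\ad_\xi}\bd)\,dk \]
is bounded below in $\xi$, and $b$ is $D$-admissible. Let $\xi\in\m_b$. By \eqref{eq:expand} and stability, the continuous function $k\mapsto m(\Ad_k[[\bd,\xi],\xi])$ is non-negative. Its average is $Q_b(\xi)=0$, so it vanishes. Then $m([\bd,\xi])=0$, again by \eqref{eq:expand} and stability. Since $E_b$ is bounded below, also $\omega_b(\sigma,\xi)=0$, so that $[\bd,\xi]=D\xi$. Thus $\cO_{b,\nu}$ annihilates $D\m_b$, and hence $\fj_b$.

(2) As $\widetilde0$ is fixed by $K$ and $G=KN$, the values of $\bd$ on $\cO_{b,0}$ are those of $E_b$. So $(b,0)$ is stable. By (1) and Lemma~\ref{lem:basic}(1), $J_b\subseteq\rad b$. Also $J_b\subseteq I$, because $D\n\subseteq\n$. Hence $\fj_b\subseteq\m_b$, and so $[\bd,\fj_b]\subseteq[\bd,\m_b]=D\m_b\subseteq\fj_b$. This shows that $\fj_b$ is an ideal of $\fe$. Both $I^2\otimes\fk$ and $(I\cap\rad b)\otimes\fk$ lie in $\m_b$. By Lemma~\ref{lem:basic}(2), $J_b$ therefore contains $J_0$ and $S\,(I\cap\rad b)$. If $\sigma_0\neq0$, then $S=R$, and the last claim follows.

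(3) Let $m=\widetilde{\varepsilon\nu}\circ\Ad_k$ with $k\in K$, and let $x=\bd$. By (2), the linear and the quadratic term of \eqref{eq:expand} descend to the finite-dimensional space $\n/\m_b$, on which $Q_b$ is positive definite. The quadratic term is $\frac12Q_b+O(\varepsilon)$, uniformly in $k$. It equals $\frac12Q_b$ if $\sigma_0\ne0$, because then $\nu$ kills $I^2\otimes\fk$. The other coefficients are bounded uniformly in $k$. As $G=KN$, the claim follows.
\end{proof}

\begin{remark}\label{rem:crit}
By Proposition~\ref{prop:stable} and \eqref{eq:expand}, the pair $(b,\nu)$ is stable if and only if $b$ is $D$-admissible, $\nu(\fj_b)=0$, and \eqref{eq:crit} holds (with the bracket of $\g$). In particular, stability depends only on $\nu|_\n$.
\end{remark}

\section{Projective Unitary Representations of $G\rtimes P$}\label{sec:reps}

Given $b$ and $\nu$, choose $n$ so that $I^n\subseteq\rad b$ and $\nu(I^n\otimes\fk)=0$. Let $\hN$ be the $1$-connected nilpotent Lie group with Lie algebra $\R\bc\oplus\n/(I^n\otimes\fk)$. Let $\cO^N_\nu$ be its coadjoint orbit through the restriction of $\widetilde\nu$, and let $\pi_\nu$ be the associated representation.

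\subsection{Cocycles and Factorization}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let $\olpi$ have cocycle $b$ and be of g.p.e.\ at $p$. By Lemma~\ref{lem:basic}(4), $b$ is $\p$-invariant, and the lift $\pi$ yields a representation of $\fe$. Let $\psi\in\cD_0$ be a unit vector and put $\nu:=\mu_\psi|_\g$. Then $\mu_\psi(\Ad_g\bd)-\widetilde\nu(\Ad_g\bd)=\mu_\psi(\bd_0)$ for all $g\in G$, so $(b,\nu)$ is stable. By Proposition~\ref{prop:stable}, $b$ is $D$-admissible and $\mu_\psi(\fj_b)=0$. As $\psi$ was arbitrary, $\pi(\fj_b)=0$. This proves (1)$\Rightarrow$(3) and the last statement of Theorem~\ref{thm:B}.

Theorem~\ref{thm:A} follows from $J_0\subseteq J_b$ and Lemma~\ref{lem:basic}(2,3). Indeed, $S=R$ if $\sigma_0\ne0$, and $A=I$ if $\vl$ is invertible.

The implication (2)$\Rightarrow$(1) is clear. Assume (3). Then $K\times P$ acts on $\hN$ and fixes the restriction of $\widetilde0$. By (K4), $\pi_0$ extends to a smooth projective representation $\olrho_b$ of $N\rtimes(K\times P)\cong G\rtimes P$. Central extensions of $K$ split, so its cocycle is $b$. Let $p\in\fC$. By Lemma~\ref{lem:quadratic}, $\ad_{\bd}$ is quadratic on $\cO_0^N$. Since $(b,0)$ is stable, it is positive by Proposition~\ref{prop:sug}(1). By Proposition~\ref{prop:sug}(2), $H(\bd)$ is bounded below.
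\end{proof}

\subsection{Classification of the Irreducible Representations}\label{sec:class}

Let $P=\R$. An irreducible smooth projective unitary representation of $G$ factors through a group of finite jets \cite[Thm.\ 8.12]{Ni}. So it comes from an irreducible representation of some $\hN\rtimes K$ with $H(\bc)=1$. As $\hN$ is of type I and $K$ is compact, Mackey's theorem \cite{Mac} shows that these are the representations
\[ \rho_{b,\nu,\tau}:=\Ind_{\hN\rtimes K_\nu}^{\hN\rtimes K}(\pi_\nu'\otimes\tau). \]
Here $\nu$ is a continuous functional on $\n$, extended by zero on $\fk$, and $K_\nu\subseteq K$ is the stabilizer of $\cO_\nu^N$. Further, $\pi'_\nu$ is a projective extension of $\pi_\nu$ to $\hN\rtimes K_\nu$, and $\tau$ is an irreducible projective representation of $K_\nu$ with the opposite multiplier. For given $b$, the pair $(\cO_\nu^N,\tau)$ is unique up to $K$-conjugacy and equivalence.

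The main point is that classical and quantum lower bounds for the energy agree up to a bounded error. Put $\bd_k:=\Ad_k\bd=\bd_0+\Ad_k\sigma$ for $k\in K$.

\begin{lemma}\label{lem:cq}
Let $\sigma_0=0$, let $b$ be $D$-admissible, and let $\nu(\fj_b)=0$. Then $(b,\nu)$ is stable if and only if $\pi_\nu$ has an extension to $\hN\rtimes\R\bd_0$ in which the operators $H(\bd_k)$ are bounded below uniformly in $k\in K$.
\end{lemma}
\begin{proof}
Let $\Delta_k$ be the derivation induced by $\bd_k$. By Lemma~\ref{lem:quadratic}, $\delta$ and all $\Delta_k$ are quadratic on $\cO_\nu^N$. Since $\bd_0=\int_K\bd_k\,dk$, each of the two conditions implies that they are positive, by Proposition~\ref{prop:sug}. So we may assume this. Then $\pi_\nu$ extends by Proposition~\ref{prop:compare}(1), and two extensions differ by a character of $\R$.

By Proposition~\ref{prop:sug}, there are constants $a,a'$ with $\bd_0=a+h_\delta$ on the $N$-orbit $\widetilde\cO$ of $\widetilde\nu$, and $H(\bd_0)=a'+H_\delta$. As $\Ad_k\sigma\in\n$, Proposition~\ref{prop:compare}(3) provides constants $F_k$ such that
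\[ \bd_k=a+F_k+h_{\Delta_k}\ \text{ on }\widetilde\cO,\qquad H(\bd_k)=a'+F_k+H_{\Delta_k}. \]
Since $G=NK$, stability means that the $\bd_k$ are uniformly bounded below on $\widetilde\cO$. The $\Delta_k$ are conjugate, so they have the same spectral radius. By Proposition~\ref{prop:compare}(2), both conditions are thus equivalent to $\inf_kF_k>-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Uniqueness follows from Schur's lemma, and the last assertion from Lemma~\ref{lem:BA}. If $\rho:=\rho_{b,\nu,\tau}$ has a p.e.\ extension, then $b$ is $D$-admissible and $\nu(\fj_b)=0$, by Theorem~\ref{thm:B} and (K2). We therefore assume these two conditions. By Remark~\ref{rem:crit}, it remains to show that $\rho$ has a p.e.\ extension if and only if $(b,\nu)$ is stable.

Suppose that $\sigma_0\ne0$. Then $(b,\nu)$ is stable by Proposition~\ref{prop:stable}(3). By part (2) of that proposition, $(\R\bc\oplus\n)/\fj_b$ is a Heisenberg algebra with center $\R\bc$. Hence $\cO_\nu^N=\cO_0^N$ and $K_\nu=K$. So $\rho$ is the restriction of $\rho_b\otimes\tau$, where $\tau$ is a finite-dimensional representation of the quotient $K$ of $N\rtimes(K\times\R)$. This tensor product is of p.e., because $\olrho_b$ is.

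Now suppose that $\sigma_0=0$ and that $(b,\nu)$ is stable. Extend $\pi_\nu$ as in Lemma~\ref{lem:cq}. For $k\in K_\nu$, the one-parameter groups $e^{itH(\bd_0)}$ and $\pi_\nu'(k)e^{itH(\bd_0)}\pi'_\nu(k)^{-1}$ implement the same automorphisms of $\hN$. So their generators differ by a constant. The generators are unitarily equivalent and bounded below, so this constant is zero. Thus $\pi_\nu'\otimes\tau$ extends to $\hN\rtimes(K_\nu\times\R\bd_0)$. Inducing to $\hN\rtimes(K\times\R\bd_0)$ gives an extension of $\rho$. Realize it on a space of functions on $K$. Then $H(\bd)$ acts pointwise by the operators $H(\bd_k)\otimes1$, so it is bounded below.

Conversely, suppose that $\sigma_0=0$ and that $\rho$ has an extension with $H(\bd)\ge-C$. Then $H(\bd_k)\ge-C$ for all $k$. Disintegrate the restriction to $\hN\rtimes\R\bd_0=\hN\rtimes\R\bd$ into irreducible representations. Almost every component satisfies $H(\bd_k)\ge-C$ for $k$ in a countable dense set, and hence for all $k$. By Lemma~\ref{lem:BA}, such a component is irreducible on $\hN$. The restriction of $\rho$ to $\hN$ is a direct integral of $K$-conjugates of $\pi_\nu$. As $\hN$ is of type I, almost every component restricts to one of these conjugates. After conjugating by an element of $K$, Lemma~\ref{lem:cq} shows that $(b,\nu)$ is stable.
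\end{proof}

\subsection{The Common Kernel}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $b$ be $D$-admissible. By Lemma~\ref{lem:basic}(1), a projective representation and its lift have the same kernel in $\g$. Let $\xi\in\n\setminus\fj_b$. As $\fj_b$ is closed, there is a continuous functional $\nu$ with $\nu(\fj_b)=0$ and $\nu(\xi)\neq0$. After rescaling, $(b,\nu)$ is stable by Proposition~\ref{prop:stable}(3). By Theorem~\ref{thm:D}, $\rho_{b,\nu,\tau}$ extends to a p.e.\ representation, and by (K2) it does not kill $\xi$.

Choose one such representation for each $\xi$, and add $\rho_b\otimes\tau$ for a non-trivial irreducible representation $\tau$ of $K$. Shift each Hamiltonian so that it is non-negative, and form the direct sum. This is a smooth p.e.\ representation with cocycle $b$. Its kernel in $\g$ is a proper ideal, hence lies in $\n$. By construction it lies in $\fj_b$, and by Theorem~\ref{thm:B} it equals $\fj_b$.

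The $D$-admissible forms are closed under addition, they include $0$, and $\m_{b+b'}=\m_b\cap\m_{b'}$. All $\m_b$ contain $I^2\otimes\fk$, which has finite codimension. So there is a smallest $\m_b$, and it gives the smallest $\fj_b$. The last statement now follows from Theorem~\ref{thm:B}.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Spectral Criteria}

Let $\theta_0$ be the spectral radius of $\ad_{\sigma_0}$, and let $\sigma_1\in V^*\otimes\fk$ be the linear term of $\sigma$. Let $W\subseteq V$ be spanned by the real and imaginary parts of all $w\in V_\C$ that satisfy, for some $\theta>0$,
\begin{equation}\label{eq:W}
\vl w=i\theta w,\qquad\theta\ge\theta_0,\qquad\sigma_1(w)\in\im(\ad_{\sigma_0}-i\theta).
\end{equation}
The last condition is automatic for $\theta>\theta_0$. For a subspace $W'\subseteq V$, put $I_{W'}:=I^2+W'^\perp$.

\begin{corollary}\label{cor:spectral}
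Let $P=\R$.
\begin{enumerate}
\item If $\sigma_0\ne0$, then $J_D=I_W$, so that $\g/\fj_D=J^1_0(W;\fk)$.
\item If $\sigma_0=0$ and $\vl$ is invertible, then $J_D=\delta I_W+I\,I_W$. This ideal contains $I^3$, and it contains $I^2$ if and only if $W=0$.
\item All g.p.e.\ representations factor on $\g$ through $\fk$ if and only if $W=0$ and, in case $\sigma_0=0$, the map $\vl$ is invertible.
\item They all factor through jets of one finite order if and only if $\dim R/(A+S)<\infty$.
\end{enumerate}
\end{corollary}

The forms $b\in\cZ$ with $I^2\subseteq\rad b$ are the bivectors $b\in\bigwedge^2V$, and they satisfy \eqref{eq:V}. Such a $b$ has a support $W_b\subseteq V$, defined by $I\cap\rad b=I_{W_b}$, and it is symplectic on $W_b^*=I/I_{W_b}$.

\begin{lemma}\label{lem:biv}
Let $b\in\bigwedge^2V$ be $\delta$-invariant, with $q$ positive definite on $W_b^*$. Then $\vl$ is semisimple on $W_b$, with eigenvalues $\pm i\theta_j\neq0$, $\theta_j>0$. The form $Q_b$ is positive definite on $W_b^*\otimes\fk$ if and only if all $\theta_j>\theta_0$. Moreover, $b$ is $D$-admissible if and only if $W_b\subseteq W$.
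\end{lemma}
\begin{proof}
On $W_b^*$, the operator $\delta$ is invertible and $q$-skew, and $b(f,g)=q(\delta^{-1}f,g)$. Relative to $q\otimes\langle\cdot,\cdot\rangle$, the form $Q_b$ is thus given by $1+\delta^{-1}\otimes\ad_{\sigma_0}$. Its smallest eigenvalue is $\min_j(1-\theta_0/\theta_j)$. This proves the first two claims, and shows that $Q_b\geq0$ if and only if all $\theta_j\ge\theta_0$.

In that case, the null space of $Q_b$ is the kernel of the operator $D_1:=\delta+\ad_{\sigma_0}$ on $W_b^*\otimes\fk$, which is skew for the symplectic form $\omega_b$. So $E_b$ is bounded below if and only if $\sigma_1|_{W_b}\in\im D_1$. For $\vl w=i\theta w$ we have $(D_1\xi)(w)=(\ad_{\sigma_0}-i\theta)\xi(w)$, so this is the last condition in \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Assume that $\sigma_0\ne0$ or that $\vl$ is invertible. By \eqref{eq:V}, every $D$-admissible $b$ is a bivector, and $q\ge0$ by \eqref{eq:Qq}. If $f\in I$ and $q(f,f)=0$, then $f\otimes\fk\subseteq\m_b$. So $\delta f$ and $fS$ lie in $J_b\subseteq I_{W_b}$, and either assumption yields $f\in I_{W_b}$. Thus Lemma~\ref{lem:biv} applies, and $W_b\subseteq W$. Conversely, for $w\neq0$ as in \eqref{eq:W}, the lemma shows that one of the bivectors $\pm\operatorname{Re}w\wedge\operatorname{Im}w$ is $D$-admissible. The forms $q$ are positive semidefinite, so a suitable sum of these bivectors has support $W$.

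Statement (1) now follows from Proposition~\ref{prop:stable}(2). In case (2) we have $\m_b=I_{W_b}\otimes\fk$, so $J_D=R\,\delta I_W+SI_W\subseteq\delta I_W+I\,I_W$. Equality holds because $I^3\subseteq J_D$ and $I_W=\delta I_W+I^2$. Consider the exact sequence
\[ 0\to\Sym^2W^*=I^2/(I\,I_W)\to I_W/(I\,I_W)\to W^\perp\to0 . \]
As $\delta$ is invertible on $W^\perp$, both $I_W/J_D$ and the image of $I^2$ in it are isomorphic to the cokernel of $\delta$ on $\Sym^2W^*$. This cokernel vanishes only for $W=0$, because $W$ carries an invariant inner product.

In general, Lemma~\ref{lem:basic} gives $I^2(A+S)\subseteq J_D\subseteq A+IS$, which proves (4). If $\sigma_0=0$ and $\vl$ is singular, then $A+IS\ne I$. Together with (1) and (2), this proves (3).
\end{proof}

The center subspace theorems of \cite{Ni} hold without any condition on $\sigma$. Recall that the Poincar\'e--Dulac theorem provides formal coordinates in which $\bv$ commutes with the semisimple part of $\vl$.

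\begin{corollary}
In such coordinates, every representation of g.p.e.\ at $p$ vanishes on $RV_{\mathrm c}^\perp\otimes\fk$.
\end{corollary}
\begin{proof}
Let $b$ be the cocycle and put $M:=\{f\in I:q(f,f)=0\}\supseteq I^2$. By \eqref{eq:Qq}, $M\otimes\fk\subseteq\m_b$, so $\delta M\subseteq J_b$. On $I/M$, the operator $\delta$ is $q$-skew. For $n\geq2$, let $Z\subseteq I/I^n$ be the sum of the real generalized eigenspaces of $\delta$ for eigenvalues outside $i\R$. Then $Z\subseteq M/I^n$ and $Z=\delta Z$. In our coordinates, the semisimple part of $\delta$ on $I/I^n$ is induced by that of $\vl$, so $V_{\mathrm c}^\perp\subseteq Z$. Hence $V_{\mathrm c}^\perp\subseteq\bigcap_n(J_b+I^n)=J_b$.
\end{proof}

\begin{example}
Let $V=\R^2$, $\bv=y\partial_x$ and $\sigma=0$. Always $q(y,y)=0$, and one of the bivectors $\pm\partial_x\wedge\partial_y$ is $D$-admissible with $q(x,x)>0$. So the smallest $\m_b$ is $(I^2+\R y)\otimes\fk$, and $J_D=(xy,y^2)$. All derivatives along the fixed line survive, together with one transversal derivative.
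\end{example}

\subsection{Gradient-Like Vector Fields}

The next proof is a Hahn--Banach alternative between closed currents and Lyapunov functions, in the spirit of Sullivan \cite{Su}.

\begin{proof}[Proof of Theorem \ref{thm:E}]
We have $D\g\subseteq\fj_D$ if and only if $q=0$ for every $D$-admissible $b$. Indeed, $q=0$ gives $\m_b=\n$, and conversely $\delta R\subseteq J_b\subseteq\rad b$ gives $q=0$. By Theorem~\ref{thm:C}, it thus suffices to decide when a non-zero $q$ occurs.

As $\sigma=0$, the form $b(f,g)=\lambda(f\,dg)$ is $D$-admissible if and only if there is a positive semidefinite $q\in\Sym^2V$ with
\[ \lambda(u\,\delta f\,dg)=u(0)\,q\big(df(0),dg(0)\big)\qquad(u,f,g\in R). \]
Here the symmetry of $q$ expresses $\delta$-invariance, and the case $u\in I$ is \eqref{eq:V}. Define
\[ \Phi:R\otimes V^*\otimes V^*\to\Omega^1/dR,\qquad\Phi(T):=[T(\bv,\cdot)] . \]
Then the condition reads $\lambda(\Phi(T))=-\langle q,T(0)\rangle$ for all $T$. The domain and the target of $\Phi$ are products of finite-dimensional spaces, so each is the algebraic dual of its continuous dual. Hence the image of the transpose of $\Phi$ is the annihilator of $\ker\Phi$. So a given $q\ge0$ occurs if and only if it annihilates the subspace $\mathcal T\subseteq\Sym^2V^*$ of symmetric parts of the $T(0)$, $T\in\ker\Phi$.

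By the separation theorem, a non-zero $q\ge0$ annihilating $\mathcal T$ exists if and only if $\mathcal T$ misses the open cone of positive definite forms. This says that $\bv$ is not gradient-like.
\end{proof}

\begin{example}
On $\R^3$, let $\bv=z(x\partial_y-y\partial_x)$. Suppose that $dF=T(\bv,\cdot)$ with $T(0)$ positive. Then the lowest-order term of $\mathcal L_{\bv}F=T(\bv,\bv)$ is non-negative and non-zero. This is impossible, since $\mathcal L_{\bv}F$ averages to zero under rotations about the $z$-axis. So the time evolution is non-trivial in some p.e.\ representation. For the gradient of a cubic form it is always trivial, although $\vl=0$ in both cases.
\end{example}

\subsection{KMS Representations}

Let $W_+\subseteq V$ be defined like $W$, but with $\theta>\theta_0$.

\begin{corollary}
Let $\rho$ be the lift of a smooth projective unitary representation of $G\rtimes P$, and let $\widehat G$ be the associated central extension of $G$. Let $\phi$ be a normal state on $\rho(\widehat G)''$ which is KMS for the flow of $p$, and for which $\phi\circ\rho$ is smooth on $\widehat G$. Then its GNS representation $\rho_\phi$ factors, as a projective representation of $G$, through $J_0^1(W_+;K)$.
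\end{corollary}
\begin{proof}
The GNS vector $\psi$ is smooth and separating. The modular group extends $\rho_\phi$ to a representation of $\widehat G\rtimes\R$ which is of g.p.e.\ at $\bd$ \cite[Rem.\ 5.3, Lem.\ 5.8, Thm.\ 5.13]{Ni}. Let $b$ be its cocycle and let $\xi\in\m_b$. Then $[\bd,\xi]\in\fj_b$ acts as zero, so the modular group fixes $\rho_\phi(e^{s\xi})$. These unitaries thus lie in the centralizer of the state \cite[Thm.\ VIII.2.6]{Ta}.

It follows that for $\eta\in\g$, the vector $d\rho_\phi(e^{s\ad_\xi}\eta)\psi$ has constant norm. It is a polynomial in $s$, so it is constant. Hence $d\rho_\phi([\xi,\eta])\psi=0$, and $d\rho_\phi([\xi,\eta])=0$ because $\psi$ is separating. Quotients of $\g$ have trivial center, so $\m_b\subseteq\ker d\rho_\phi$.

By Lemma~\ref{lem:basic}(1), this gives $I^2\otimes\fk\subseteq\m_b\subseteq(\rad b)\otimes\fk$. So $b$ is a bivector, $\m_b=I_{W_b}\otimes\fk$, and $Q_b$ is positive definite on $W_b^*\otimes\fk$. By \eqref{eq:Qq} and Lemma~\ref{lem:biv}, $W_b\subseteq W_+$.
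\end{proof}

\subsection{Larger Symmetry Groups}\label{sec:higher}

Let $P$ and $\fC\subseteq\p$ be arbitrary, and let $b$ be as in Theorem~\ref{thm:B}. If $\sigma_0(p)\ne0$ for some $p\in\fC$, then the common kernel of the (generalized) positive energy representations with cocycle $b$ is exactly $(I\cap\rad b)\otimes\fk$. Indeed, this ideal is $\fj_b$ by Proposition~\ref{prop:stable}(2). It is also the kernel of $\rho_b\otimes\tau$ in $\g$, for any non-trivial finite-dimensional representation $\tau$ of $K$.

For simple $\p$, the sufficient condition for factorization through $\fk$ in \cite[Thm.\ 8.6]{Ni} becomes an equivalence.

\begin{corollary}
Let $\p$ be simple and non-compact, acting irreducibly and non-trivially on $V$ through $\vl$. Suppose that $\fC$ contains a non-zero element. Then there is a representation of g.p.e.\ (equivalently, of p.e.) at $\fC$ whose restriction to $\g$ does not factor through $\fk$ if and only if there is a non-zero invariant $b\in\bigwedge^2V$ with $b(-\mathcal L_{\vl(p)}f,f)\ge0$ for all $p\in\fC$ and $f\in V^*$.
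\end{corollary}
\begin{proof}
By \cite[Thms.\ 7.10, 7.12]{Ni}, we may assume that $\bv$ is linear and $\sigma=0$. A bivector as in the statement satisfies condition (3) of Theorem~\ref{thm:B}, and a representation with non-zero cocycle does not factor through $\fk$.

Conversely, let $b$ be the cocycle of a g.p.e.\ representation. As $b$ is invariant, the $p\in\p$ with $I\,\mathcal L_{\bv(p)}R\subseteq\rad b$ form an ideal. It contains $\fC$ by \eqref{eq:V}, so it is $\p$. Hence $I^2\subseteq\rad b$, and $b$ is a bivector which satisfies the stated inequality by \eqref{eq:Qq}. Suppose that $b=0$. Then the ideal of all $p$ for which $D(p)\g$ acts trivially contains $\fC$, by Theorem~\ref{thm:B}. So it is $\p$, and $\n$ acts trivially.
\end{proof}

\begin{example}
Let $P$ be the $1$-connected Poincar\'e group in dimension at least three, acting on the jets at spacelike infinity with $\sigma=0$. Lorentz transformations act linearly on Minkowski space $V$, and a translation $p$ acts by $\bv(p)=2(p\cdot x)x-(x\cdot x)p$. Let $\fC$ be the forward cone of translations.

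For the cocycle of a g.p.e.\ representation, $p\mapsto q$ is a Lorentz-equivariant linear map $V\to\Sym^2V$, so it is zero. The kernel thus contains $A\otimes\fk$ for every $p\in\fC$, and these ideals $A$ together generate $I^2$. Conversely, translations act trivially on $1$-jets, so the regular representation of $J^1_0(V;K)\rtimes(P/V)$ is of p.e. The common kernel is therefore $I^2\otimes\fk$. This agrees with the statement announced for p.e.\ representations in \cite[Sec.\ 1.1]{JN}.
\end{example}

\end{document}
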